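\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Arithmetic Kontsevich--Zorich monodromies in every genus]{A short proof of arithmeticity for Kontsevich--Zorich monodromies of families of origamis in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
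Bonnafoux et al.\ found infinitely many square-tiled surfaces of genus three, and finitely many of genus four, with one singularity and arithmetic Kontsevich--Zorich monodromy. We give a short proof of these results which works in every genus $g\geq 3$ and for every large enough number of squares. It needs no separate proof of Zariski density and no computer. The method also applies to every member of the families considered by those authors.
\end{abstract}

\maketitle

\section{Introduction}

In Sarnak's terminology \cite{Sarnak}, a group of integral matrices is \emph{arithmetic} if it has finite index in the integral points of its Zariski closure, and \emph{thin} otherwise. A square-tiled surface, or origami, of genus $g$ provides a group for which one can ask which alternative holds: its affine homeomorphisms act on a symplectic lattice $H_1^{(0)}(\OO,\Z)$ of rank $2g-2$, and the resulting group is its \emph{Kontsevich--Zorich monodromy}. For $g\geq3$, arithmeticity has been established in the following cases.
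\begin{itemize}
\item Hubert and Matheus \cite{HM} treated one origami of genus three, and Gong and Sanchez \cite{GS} one of genus four.
\item Bonnafoux, Kany, Kattler, Matheus, Ni\~no, Sedano-Mendoza, Valdez and Weitze-Schmith\"usen \cite[Theorems 1 and 2]{B} obtained infinitely many origamis in the stratum $\HH(4)$, and one in $\HH(6)$ with $N$ squares for each $N=10,15,\dots,260$.
\item Kany and Matheus \cite{KM} obtained infinite families in $\HH(6)$, $\HH(8)$ and $\HH(10)$.
\end{itemize}

The proofs in \cite{B,KM} have two stages. First, Zariski density is deduced from Galois-pinching matrices, Siegel's theorem on integral points and a theorem of Prasad and Rapinchuk, or else it is checked by computer. Then a word in three transvections is found to which the criterion of Singh and Venkataramana \cite[Theorem 1.2]{SV} applies. We replace both stages by one piece of linear algebra, which shows that the vectors along which the monodromy contains a transvection are closed under addition. The only deep input is Tits's classical theorem on powers of elementary matrices, which is also used in \cite{SV}.

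\begin{theorem}\label{t.main}
Let $g\geq3$, and let $p\geq g-1$ be an odd prime. For every $N\geq 6+(g-3)p$ there is a reduced origami $\OO\in\HH(2g-2)$ with $N$ squares whose Kontsevich--Zorich monodromy has finite index in $\Sp(H_1^{(0)}(\OO,\Z))$. In particular, this monodromy is Zariski dense and arithmetic.
\end{theorem}

Taking $p=3$ gives every $N\geq6$ in genus three and every $N\geq9$ in genus four. Thus Theorem~\ref{t.main} contains both main theorems of \cite{B}, as well as the main theorem of \cite{KM}. We know of no earlier result of this kind for $g\geq7$.

The theorems of \cite{B} also come in precise forms, which concern specific families. These follow from the same criterion, and the finitely many exceptions allowed in \cite{B}, as well as the restriction $m\leq50$, disappear. The families are recalled where they are treated.

\begin{theorem}\label{t.families}
The Kontsevich--Zorich monodromy has finite index in $\Sp(H_1^{(0)}(\OO,\Z))$ when $\OO$ is
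\begin{enumerate}
\item[(a)] any member of the families $\F_1,\dots,\F_7$ in $\HH^{odd}(4)$;
\item[(b)] the origami $\PP_{2n}\in\HH^{hyp}(4)$, for any $n\geq2$;
\item[(c)] the stairs origami $\OO_{3m+4,\,2m+4}\in\HH(6)$, for any $m\geq0$.
\end{enumerate}
\end{theorem}

Several ideas below come from earlier work. Two-cylinder directions are the source of transvections in \cite{B}, and most of the directions in Sections~\ref{s.odd} and~\ref{s.four} are taken from there. Pairs of transvections that generate a lattice in $\SL(2)$ are exploited by Janssen \cite{Janssen} and in \cite[Theorem 1.1]{SV}. The commutator in Lemma~\ref{l.sum} is of the kind used in \cite{SV}. Lemma~\ref{l.orth} is a version, without the hypothesis of Zariski density, of a criterion derived from \cite{SV} by Mondello and Salvati Manni \cite[Proposition 4.1]{MS} and by Bajpai, Dona and Nitsche \cite[Lemma 1]{BDN}. Over finite fields it is a standard strategy to show that the centres of transvections form a subspace; see \cite{ADW}. Finally, our surfaces generalize prototypes from \cite[\S7]{MMY}.

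\medskip
\textbf{Structure of this article}. Section~\ref{s.prelim} contains the arithmeticity criterion, and Section~\ref{s.main} completes the proof of Theorem~\ref{t.main}. The remaining sections are needed only for Theorem~\ref{t.families}, whose three parts are proved in Sections~\ref{s.odd}, \ref{s.hyp} and~\ref{s.four}.

\section{Preliminaries}\label{s.prelim}

\subsection{Origamis and their monodromy}

An origami $\OO$ with $N$ squares is described by the permutations $h$ and $v$ that send a square to its right and its upper neighbour. We compose permutations from right to left. The origami lies in $\HH(2g-2)$, that is, it has genus $g$ and one singularity, exactly when $hvh^{-1}v^{-1}$ is a $(2g-1)$-cycle. It is \emph{reduced} if its periods generate $\Z^2$.

Let $\Omega$ be the intersection form, and let $\hol\colon H_1(\OO,\Q)\to\Q^2$ be the holonomy map, which is induced by the covering $\OO\to\R^2/\Z^2$. Let $\theta^*$ denote the full preimage of a class $\theta\in\Q^2$. Then $\hol\theta^*=N\theta$ and $\Omega(c,\theta^*)=\det(\hol c,\theta)$. We identify
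\[
V=H_1^{(0)}(\OO,\Q)=\ker(\hol)
\]
with the quotient of $H_1(\OO,\Q)$ by the classes $\theta^*$, so that every closed curve defines a vector of $V$. The form
\begin{equation}\label{e.B}
B(c,c')=N\,\Omega(c,c')-\det(\hol c,\hol c')
\end{equation}
vanishes when $c'=\theta^*$ and equals $N\Omega$ on $\ker(\hol)$. Hence it computes the symplectic form of $V$, up to the factor $N$, from arbitrary representatives. The Kontsevich--Zorich monodromy $\Gamma$ is the image in $\Sp(V)$ of the orientation-preserving affine homeomorphisms. It preserves the lattice $V_\Z=H_1^{(0)}(\OO,\Z)$ and, up to conjugacy, depends only on the $\SL(2,\Z)$-orbit of $\OO$.

\subsection{An arithmeticity criterion}

In this subsection $(V,B)$ is any rational symplectic space of dimension $2d\geq4$, and $\Gamma$ is any subgroup of the stabilizer $\Sp(V_\Z)$ of a lattice. For $x\in V$ and $\lambda\in\Q$ put
\[
\tau_x^\lambda(u)=u+\lambda B(u,x)\,x .
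\]
We call $x$ an \emph{axis} if $\tau_x^\lambda\in\Gamma$ for some $\lambda\neq0$. This then holds for all sufficiently divisible integers $\lambda$. The set of axes is invariant under $\Gamma$ and under rational scalars. Two vectors $x,y$ are \emph{adjacent} if $B(x,y)\neq0$, which makes every subset of $V$ a graph. Our standing hypothesis is:
\begin{equation}\tag{S}\label{S}
V\text{ is spanned by a connected set of axes.}
\end{equation}

\begin{lemma}\label{l.sum}
Assume \eqref{S}. If $x,y$ are axes with $B(x,y)=0$, then every vector in their span is an axis.
\end{lemma}

\begin{proof}
We may assume that $x$ and $y$ are independent. By \eqref{S}, the non-zero axes form a connected graph. Let $x=z_0,z_1,\dots,z_r=y$ be a shortest path in it. A transvection along $z_1$ sends $z_2$ to an axis $z_2+tz_1$ with $t\neq0$. If $r\geq3$, this axis is adjacent to both $z_0$ and $z_3$, which shortens the path. So $r=2$, and the axis $z=z_1$ is adjacent to $x$ and $y$. Rescale $y$ so that $e=y-x$ is orthogonal to $z$. It is also orthogonal to $x$ and $y$.

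We claim that $e$ is an axis. For $w\in e^\perp$ put $E_w(u)=u+B(u,w)e+B(u,e)w$. Expanding gives
\[
E_wE_{w'}=E_{w+w'}\,\tau_e^{B(w',w)},\qquad\text{hence}\qquad (E_{w'}E_w)^{-1}E_wE_{w'}=\tau_e^{2B(w',w)} .
\]
For suitable $\lambda\neq0$, the group $\Gamma$ contains $\tau_z^\lambda$ and $\tau_y^\lambda\tau_x^{-\lambda}=E_w$, where $w=\lambda(x+y)/2$. Since $\tau_z^\lambda$ fixes $e$, it conjugates $E_w$ to $E_{w'}$ with $w'=\tau_z^\lambda w$. As $B(w',w)=-\lambda B(w,z)^2\neq0$, the claim follows.

Finally, for $s,t\in\Q$ we have
$\tau_{sx+ty}^{\mu}=\tau_x^{\mu s(s+t)}\,\tau_y^{\mu t(s+t)}\,\tau_e^{-\mu st}$,
and this lies in $\Gamma$ when $\mu$ is sufficiently divisible.
\end{proof}

Given a symplectic basis, the \emph{elementary matrices} (or root elements) of $\Sp(2d,\Z)$ are the maps $\tau_x$ and $\tau_{x+y}\tau_x^{-1}\tau_y^{-1}$, where $x$ and $y$ are distinct orthogonal basis vectors.

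\begin{theorem}[Tits \cite{Tits}, building on \cite{BMS}]\label{t.Tits}
For $d\geq2$ and $q\geq1$, the $q$-th powers of the elementary matrices generate a subgroup of finite index in $\Sp(2d,\Z)$.
\end{theorem}

\begin{proposition}\label{p.crit}
Assume \eqref{S}. If some non-degenerate plane $P\subset V$ consists of axes, then $\Gamma$ has finite index in $\Sp(V_\Z)$.
\end{proposition}

\begin{proof}
Write $u'$ for the component of $u\in V=P\oplus P^\perp$ in $P^\perp$. The axis $u-u'\in P$ is orthogonal to $u$ and to $u'$. So by Lemma~\ref{l.sum}, $u$ is an axis if and only if $u'$ is one.

Let $u,w$ be axes, and choose $x,y\in P$ with $B(x,y)=-B(u',w')$. Then $u'+x$ and $w'+y$ are orthogonal axes, so their sum is an axis. This sum has the same component in $P^\perp$ as $u+w$, so $u+w$ is an axis. Thus the axes form a subspace, which is $V$ by \eqref{S}.

It follows that, in any rational symplectic basis, $\Gamma$ contains a non-trivial power of each elementary matrix. The group $\Sp(2d,\Z)$ defined by this basis is commensurable with $\Sp(V_\Z)$, so Theorem~\ref{t.Tits} finishes the proof.
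\end{proof}

We call two transvections $\tau_x^\kappa,\tau_y^\lambda\in\Gamma$ a \emph{small pair} if $\kappa\lambda B(x,y)^2\in\{1,2,4\}$.

\begin{lemma}\label{l.small}
If $\tau_x^\kappa,\tau_y^\lambda$ is a small pair, then the non-degenerate plane $P$ spanned by $x$ and $y$ consists of axes.
\end{lemma}

\begin{proof}
Both maps are the identity on $P^\perp$. In the basis $\kappa B(y,x)x,\ y$ of $P$ their matrices are
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\-m&1\end{smallmatrix}\right)$, where $m=\kappa\lambda B(x,y)^2$. For $m=1,2,4$ these are the familiar generators of the congruence subgroup $\Gamma_1(m)$. This subgroup has finite index in $\SL(2,\Z)$, so it contains a non-trivial power of every rational unipotent matrix.
\end{proof}

\subsection{Cylinder decompositions and transvections}

We return to an origami $\OO$. Let $\theta\in\Z^2$ be primitive, and cut $\OO$ along all segments of direction $\theta$ that join corners of squares. The pieces are cylinders of equal height, which we call \emph{strips}. Their cores $c_i$ satisfy $\hol c_i=\ell_i\theta$ for positive integers $\ell_i$, the \emph{lengths}. We have $\sum\ell_i=N$ and $\sum c_i=\theta^*$. For $L=\lcm(\ell_i)$, twisting each strip $L/\ell_i$ times gives an affine homeomorphism, which acts on homology by
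\begin{equation}\label{e.twist}
D(u)=u+\sum_i\frac{L}{\ell_i}\,\Omega(u,c_i)\,c_i .
\end{equation}

\begin{lemma}\label{l.twist}
Suppose that there are $k+1\geq2$ strips, that $k$ of them have length $\ell$ and the same core class $c$, and that the last has length $\ell'$. Then $\tau_c^{k/\gcd(\ell,\ell')}\in\Gamma$. In particular $\tau_c^k\in\Gamma$.
\end{lemma}

\begin{proof}
In $V$ the last core equals $-kc$. By \eqref{e.twist}, $D$ acts on $V$ as $\tau_c^\kappa$ with
$\kappa=\frac LN\bigl(\frac k\ell+\frac{k^2}{\ell'}\bigr)=\frac{Lk}{\ell\ell'}$,
because $N=k\ell+\ell'$.
\end{proof}

A trajectory of direction $(1,q)$ that starts on the left side of a square $s$ next meets a vertical side at the same height, on the left side of $hv^q(s)$. So the strips of direction $(1,q)$ correspond to the cycles of $hv^q$, and have the same lengths.

\section{Arithmeticity of Kontsevich--Zorich monodromies in $\HH(2g-2)$}\label{s.main}

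\subsection{Chains of slit tori}\label{ss.slit}

For $i=1,\dots,g$ consider the torus $T_i=\R^2/\Lambda_i$, where
\[
\Lambda_i=\Z\,(w_i,r_i)+\Z\,(0,a_i)\subset\Z^2,\qquad w_i\geq1,\qquad a_1,\dots,a_{g-1}\geq2,\qquad a_g=1 .
\]
It consists of $A_i=w_ia_i$ squares. Choose a square $s_i$ of $T_i$ and slit $T_i$ along the left side of $s_i$. Glue the left lip of each slit to the right lip of the next one, cyclically. This gives an origami $\OO$ with $N=\sum A_i$ squares.

If the commuting permutations $h_0,v$ describe the disjoint union of the tori, then $\OO$ is described by $h=\sigma h_0$ and $v$, where $\sigma=(s_1,\dots,s_g)$. So $hvh^{-1}v^{-1}=\sigma\cdot v\sigma^{-1}v^{-1}$ is a product of two $g$-cycles whose supports meet only in $s_g$. Such a product is a $(2g-1)$-cycle, hence $\OO\in\HH(2g-2)$.

For $i<g$ the slit is an embedded arc. So each $\xi\in\Lambda_i=H_1(T_i,\Z)$ is represented by a curve that avoids the slit, and defines a class $[\xi]_i$ on $\OO$. The intersection form of $T_i$ is $\det/A_i$, and curves in different tori are disjoint. Thus \eqref{e.B} gives
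\begin{equation}\label{e.tori}
B([\xi]_i,[\eta]_j)=\Bigl(\frac{N}{A_i}\,\delta_{ij}-1\Bigr)\det(\xi,\eta)\qquad(i,j<g).
\end{equation}
The matrix $(N\delta_{ij}/A_i-1)_{i,j<g}$ is positive definite by the Cauchy--Schwarz inequality, because $\sum_{i<g}A_i<N$. Hence the classes $[\xi]_i$ span a space of dimension $2g-2$, which is all of $V$.

\begin{lemma}\label{l.slit}
Let $q\in\Z$ and $d_j=\gcd(a_j,\,qw_j-r_j)$. Suppose that $d_i>1$ for exactly one index $i$. Then Lemma~\ref{l.twist} applies in direction $(1,q)$ with $k=d_i-1$, $\ell=A_i/d_i$ and $c=[\ell\,(1,q)]_i$.
\end{lemma}

\begin{proof}
On $T_j$, the permutation $h_0v^q$ is the translation of $\Z^2/\Lambda_j$ by $(1,q)$. It has $d_j$ cycles, each of length $A_j/d_j$. Multiplying by $\sigma$ merges the $g$ cycles through $s_1,\dots,s_g$ into one. The other $d_i-1$ cycles are unchanged, and their cores are closed geodesics of $T_i$ that avoid the slit.
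\end{proof}

\subsection{Proof of Theorem~\ref{t.main}}

For $i<g$ take $w_i=1$ and $r_i=i-1$, and let
\[
a_1=2,\qquad a_2=3,\qquad a_3=\dots=a_{g-1}=p .
\]
Take $r_g=0$ and $w_g=N-5-(g-3)p\geq1$. The resulting origami has $N$ squares. It is reduced, since $(1,0)\in\Lambda_1$ and $(1,1)\in\Lambda_2$ are periods.

Say that $q\in\Z$ has \emph{type} $i$ if, among the indices $j<g$, the congruence $q\equiv j-1\pmod{a_j}$ holds exactly for $j=i$. The $a_j$ are prime, so Lemma~\ref{l.slit} then gives
\[
\tau_{[(1,q)]_i}^{\,a_i-1}\in\Gamma .
\]
Every type occurs infinitely often. Indeed, since $g-2<p$, all $q\equiv0\pmod{6p}$ have type $1$ and all $q\equiv1\pmod{6p}$ have type $2$. For $i\geq3$, take $q\equiv5\pmod 6$ and $q\equiv i-1\pmod p$. (If $p=3$ then $i=3$, so these two conditions are compatible.)

Choose two integers of each type. The corresponding $2g-2$ axes span $V$, and they are pairwise adjacent by \eqref{e.tori}. So \eqref{S} holds. Moreover, for $x=[(1,0)]_1$ and $y=[(1,1)]_2$ we have $\tau_x,\tau_y^2\in\Gamma$ and $B(x,y)=-1$. This is a small pair, and the theorem follows from Lemma~\ref{l.small} and Proposition~\ref{p.crit}. \qed

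\section{Arithmeticity of the seven families in $\HH^{odd}(4)$}\label{s.odd}

\subsection{Two complements to the criterion}

For a prescribed origami it is convenient to have a second source of planes of axes, and a quick test for \eqref{S}.

\begin{lemma}\label{l.orth}
Assume \eqref{S}. If there are two independent orthogonal axes, then some non-degenerate plane consists of axes.
\end{lemma}

\begin{proof}
The proof of Lemma~\ref{l.sum} gives adjacent axes $x,z$ and an axis $e\neq0$ orthogonal to both. Choose an axis $f$ with $B(e,f)=1$. We now use Lemma~\ref{l.sum} repeatedly. After adding multiples of $e$ to $x$ and $z$ and rescaling, we may assume that both are orthogonal to $f$ and that $B(x,z)=1$. For $s,t\in\Q$ and $\varepsilon=\pm1$, the vectors $se+\varepsilon x$ and $tf-\varepsilon st\,z$ are orthogonal axes. So the two vectors $se+tf\pm(x-st\,z)$ are axes. They are orthogonal to each other, so $se+tf$ is an axis.
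\end{proof}

Fix a direction $\theta$, with strips of cores $\zeta_i$ and lengths $\ell_i$. For $c\in H_1(\OO,\Q)$, let $\nu(c)$ be the vector with entries $\nu_i(c)=\Omega(c,\zeta_i)$, and put
\[
\langle c,c'\rangle=\sum_i\frac{\nu_i(c)\nu_i(c')}{\ell_i}-\frac1N\sum_i\nu_i(c)\sum_i\nu_i(c') .
\]

\begin{lemma}\label{l.span}
Let $c_1,\dots,c_{g-1}$ be closed curves which are axes, and suppose that $\nu(c_1),\dots,\nu(c_{g-1})$ and $(\ell_i)_i$ are linearly independent. Suppose also that for each $j>1$ we have $B(c_1,c_j)\neq0$ or $\langle c_1,c_j\rangle\neq0$. Then the $c_j$ are independent in $V$, and \eqref{S} holds.
\end{lemma}

\begin{proof}
Since $\sum_i\nu_i(c)=\det(\hol c,\theta)$, formulas \eqref{e.B} and \eqref{e.twist} give
\[
B(c,(D-\Id)c')=LN\langle c,c'\rangle .
\]
By the Cauchy--Schwarz inequality, $\langle c,c\rangle>0$ unless $\nu(c)$ is a multiple of $(\ell_i)_i$. So the $c_j$ span a subspace $W\subset V$ of dimension $g-1$ on which $D-\Id$ is injective. As $(D-\Id)^2=0$, we get $V=W\oplus(D-\Id)W$, so the axes $c_j,Dc_j$ span $V$. They form a connected set, because $c_j$ is adjacent to $Dc_j$ and $c_1$ is adjacent to $c_j$ or to $Dc_j$.
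\end{proof}

To prove Theorem~\ref{t.families}, it now suffices to check \eqref{S} for each origami and to find either a small pair or two independent orthogonal axes.

\subsection{The families $\F_1,\dots,\F_6$}

Up to a rotation by $\pi$, these are the origamis of \S\ref{ss.slit} with $g=3$ and
\[
\Lambda_1=\Z\times a\Z,\qquad\Lambda_2=2\Z\times b\Z,\qquad\Lambda_3=w\Z\times\Z ,
\]
so that $N=a+2b+w$. In the notation of \cite[\S3.1]{B}, $a=H_1+1$, $b=H_2+1$ and $w=V_3$. The parameters, with $k\geq1$, are as follows.
\[
\begin{array}{c|cccccc}
&\F_1&\F_2&\F_3&\F_4&\F_5&\F_6\\\hline
(a,b)&(2,3)&(2,4)&(2,5)&(3,4)&(3,6)&(3,8)\\
w&60k-6&12k-9&432k-9&24k-9&18k-3&24k-3
\end{array}
\]
In Lemma~\ref{l.slit} we have $d_1=\gcd(a,q)$ and $d_2=\gcd(b,2q)$.

\smallskip
\emph{The family $\F_1$.} Taking $q=\pm2,\pm3$, and using that $N$ is even, we get $\tau_c\in\Gamma$ for $c=[(1,\pm2)]_1$ and $c=[(2,\pm6)]_2$. By \eqref{e.tori} these four axes give \eqref{S}, and $B([(1,2)]_1,[(2,6)]_2)=-2$ gives a small pair.

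\smallskip
In the other five families $w$ is odd, and we also use a direction $\theta=(2,q)$ with $q\equiv1\pmod{2a}$ and $\gcd(q,b)=1$. In each torus, divide the vertical circle through the slit into segments of length $1/2$. The first return map of the flow on that torus shifts the segments by $q$ in $\Z/2a$ for $T_1$, by $2q$ in $\Z/2b$ for $T_2$, and by $wq$ in $\Z/2$ for $T_3$. So every trajectory meets the slits. The two halves of the slit are exchanged by a passage through $T_1$ or $T_3$, and preserved by a passage through $T_2$. Hence there are exactly two strips.

Let $y_q$ be the core of the strip that enters $T_1$ through the lower half of the slit. It crosses $T_1$ once, $T_2$ exactly $b$ times, and $T_3$ once. Its length is therefore $\ell=(N-a+1)/2$, and the other strip has length $\ell'=(N+a-1)/2$. By Lemma~\ref{l.twist}, $\tau_{y_q}\in\Gamma$. The part of $y_q$ in $T_2$ is a closed geodesic of $T_2$ with holonomy $b\theta$, so $\Omega(y_q,[\xi]_2)=\det(\theta,\xi)/2$. Thus
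\begin{equation}\label{e.y}
B(y_q,[\xi]_2)=\Bigl(\frac N2-\ell\Bigr)\det(\theta,\xi)=\frac{a-1}{2}\,\det\bigl((2,q),\xi\bigr).
\end{equation}
Now take one vertical strip in each torus. Their lengths are $(a,b,1)$. On them, $\nu(y_q)=(1,b,1)$, and $\nu([\xi]_2)$ is a non-zero multiple of $(0,1,0)$ if $\xi$ is not vertical. These three vectors are independent. By Lemma~\ref{l.span}, \eqref{S} holds as soon as such a class $[\xi]_2$ is an axis adjacent to $y_q$. This is the case in each family below.

\smallskip
\emph{The family $\F_2$.} The direction $(1,1)$ gives $\tau_x\in\Gamma$ for $x=[(4,4)]_2$. By \eqref{e.y}, $B(y_1,x)=2$, so we have a small pair.

\smallskip
\emph{The family $\F_3$.} The direction $(1,5)$ gives $\tau_x^4\in\Gamma$ for $x=[(2,10)]_2$. By \eqref{e.y}, $B(y_9,x)=1$, so we have a small pair.

\smallskip
\emph{The families $\F_4,\F_5,\F_6$.} The directions $(1,\pm1)$ give the axes $x_\pm=[(b,\pm b)]_2$. Put $y=y_1$. Then \eqref{e.tori} and \eqref{e.y} give
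\[
B(x_+,x_-)=-b(w+3),\qquad B(y,x_+)=b,\qquad B(y,x_-)=-3b .
\]
So $\tau_y^\lambda x_+=x_+-\lambda by$ is orthogonal to $x_-$ for $\lambda=(w+3)/(3b)$. It is independent of $x_-$, by the values of $\nu$ found above. It remains to see that $\tau_y^\lambda\in\Gamma$. For $\F_5$ and $\F_6$ we have $\lambda=k$. For $\F_4$ we have $\lambda=(4k-1)/2$, and $\tau_y^{1/2}\in\Gamma$ because $(\ell,\ell')=(12k,12k+2)$.

\subsection{The family $\F_7$}\label{ss.F7}

Let $C$ and $C'$ be cycles of $hv^q$ and $hv^{q'}$ on any origami, where $q<q'$. Their cores $c,c'$ satisfy
\begin{equation}\label{e.cross}
\Omega(c,c')=\sum_{t=0}^{q'-q-1}|C\cap v^tC'| .
\end{equation}
Indeed, the cores consist of segments that cross a column, starting at the midpoints of the left sides of the squares in $C$ and $C'$. The segments that start at $s\in C$ and $s'\in C'$ meet, at the fraction $t/(q'-q)$ of the width of the column, exactly when $s=v^ts'$. All crossings are positive.

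A \emph{stairs origami} is a Young diagram with opposite sides glued. From bottom to top, we label its first column $0,1,\dots,K-1$, its second column $0',1',\dots$, and, in Section~\ref{s.four}, its third column $0'',1''$. The letter $R$ stands for the list of squares in the columns of height one, from left to right. We write $c_q$ for the core of the first displayed cycle of $hv^q$. We apply Lemma~\ref{l.span} in the vertical direction, so $\nu(c_q)$ counts the squares of that cycle in each column. These cycles avoid $R$, so the vector of lengths is automatically independent of the $\nu(c_q)$, and we omit the zero entries that belong to $R$.

The family $\F_7$ consists of the stairs with $5n$ columns of heights $K=3n,2,1,\dots,1$, where $n\geq1$. Here $N=8n$ and
\begin{align*}
hv^{-1}&=(1,0')\,(0,K-1,K-2,\dots,2,1',R),\\
hv^{3}&=(2,5,\dots,K-1)\,(0,3,\dots,K-3,0',1,4,\dots,K-2,1',R).
\end{align*}
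So $c_{-1}$ and $c_3$ are axes, with $\nu(c_{-1})=(1,1)$ and $\nu(c_3)=(n,0)$. Since $\langle c_{-1},c_3\rangle=\frac13-\frac14\neq0$, Lemma~\ref{l.span} applies. In \eqref{e.cross} only $t=2$ contributes, and $\Omega(c_{-1},c_3)=1$. Hence
\[
B(c_{-1},c_3)=8n-\det\bigl((2,-2),(n,3n)\bigr)=0 .
\]
These are independent orthogonal axes, which completes the proof of Theorem~\ref{t.families}(a).

\section{Arithmeticity of a family in $\HH^{hyp}(4)$}\label{s.hyp}

The origami $\PP_{2n}$ has $N=2n+1$ squares and is given by $h=(2,3,\dots,N)$ and $v=(1,3,2)(4,5,\dots,N)$. We have $vh^{-1}=(1,3)(2,4)$. Apply the moves $(h,v)\mapsto(h,vh^{-1})$ and then $(h,v)\mapsto(v^{-1},h)$, which come from $\SL(2,\Z)$, and relabel $1\mapsto\infty$ and $i\mapsto i-3$ for $i\geq2$. We may thus assume that the set of squares is $\Z/2n\cup\{\infty\}$, and that
\[
h=(0,\infty)(-1,1),\qquad v(i)=i+1,\qquad v(\infty)=\infty .
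\]
There are two vertical strips, so $\tau_x\in\Gamma$ for the vertical core $x$ of the square $\infty$. If $\gcd(q,2n)=1$, then $v^q$ has two cycles, the transposition $(0,\infty)$ merges them, and $(-1,1)$ splits the result in two. So $\tau_c\in\Gamma$ for each core $c$ in direction $(1,q)$.

Let $c$ be the core of the cycle $(-1,\infty,0)$ of $hv$. Consider the horizontal strips $\{0,\infty\}$, $\{-1,1\}$ and $\{2\}$, of lengths $(2,2,1)$. On them, $\nu(x)=-(1,0,0)$ and $\nu(c)=-(2,1,0)$. Also $B(c,x)=N-3\neq0$. So \eqref{S} holds by Lemma~\ref{l.span}, and it remains to find a small pair.

\smallskip
\emph{Case 1: $n+1=kq$ with $q\geq3$ odd.} Then $\gcd(q,2n)=1$. The integers $-1+jq$ lie in $[2,2n-2]$ for $0<j<2k$, and $-1+2kq=2n+1$. So $\{-1+jq:0\leq j<2k\}$ is a cycle of $hv^q$. Its core $y$ has holonomy $(2k,N+1)$ and is disjoint from $x$. It crosses the horizontal core $z$ of $\{0,\infty\}$ twice, at the heights $0$ and $2n$. Hence
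\[
B(x+jz,y)=2jN-\det\bigl((2j,1),(2k,N+1)\bigr)=2(k-j).
\]
The horizontal multitwist \eqref{e.twist} sends $x$ to $x-z$ and fixes $z$, so $\tau_{x+jz}\in\Gamma$ for all $j\in\Z$. Taking $j=k-1$ gives a small pair.

\smallskip
\emph{Case 2: $n+1$ is a power of $2$.} Then $n+1=2k$ with $k$ even and $2\leq k<n$. Put $q=n+2$, which is prime to $2n$. Modulo $2n$ we have $kq\equiv n+1$ and $nq\equiv n$, so
\begin{equation}\label{e.residues}
(n+1)q\equiv2,\qquad(n+k)q\equiv1,\qquad(n-k)q\equiv-1 .
\end{equation}
The sequence $-1+jq$ therefore reaches $1$ at $j=n+1$, before it reaches $0$. So $C=\{-1+jq:0\leq j\leq n\}$ is a cycle of $hv^{n+2}$. By the symmetry $i\mapsto-i$, the set $-C$ is a cycle of $hv^{-q}=hv^{n-2}$. Let $y_+$ and $y_-$ be the cores of $C$ and $-C$, in the directions $(1,n+2)$ and $(1,n-2)$.

By \eqref{e.cross}, $\Omega(y_-,y_+)$ counts the pairs $0\leq j,j'\leq n$ with $(j+j')q\equiv2,1,0$ or $-1$. By \eqref{e.residues}, this means $j+j'\equiv n+1,\ n+k,\ 0$ or $n-k$. These four cases have $n$, $k$, $2$ and $k$ solutions, which add up to $N+2$. Hence
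\[
B(y_-,y_+)=N(N+2)-4(n+1)^2=N(N+2)-(N+1)^2=-1 .
\]
This is a small pair, and Theorem~\ref{t.families}(b) follows.

\begin{remark}
The argument in \cite[\S4]{B} uses the directions $(1,0)$, $(0,1)$ and $(4n,1)$ on $\PP_{2n}$. The third is the image of the second under the square of the horizontal multitwist, which acts on $V$ as a transvection. So the three axes lie in one plane, whereas \cite[Theorem 1.2]{SV} requires them to be independent. This is why we have used other directions.
\end{remark}

\section{Arithmeticity of the stairs origamis in genus four}\label{s.four}

We keep the conventions of \S\ref{ss.F7}. The origami $\OO_{3m+4,\,2m+4}$ is the stairs with $3m+4$ columns of heights $K=2m+4,3,2,1,\dots,1$. Here $N=5(m+2)$ and
\begin{align*}
hv^{-1}&=(1,0',2,1',0'')\,(0,K-1,K-2,\dots,3,2',1'',R),\\
hv^{2}&=(2,4,\dots,K-2,0')\,(0,2',1'',1,3,\dots,K-1,1',0'',R),\\
hv^{-2}&=(1,K-1,K-3,\dots,3,1',2,0',1'')\,(K,K-2,\dots,4,2',0'',R),
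\end{align*}
where the label $K$ stands for $0$. So $c_{-1}$, $c_2$ and $c_{-2}$ are axes. The vectors
\[
\nu(c_{-1})=(2,2,1),\qquad\nu(c_2)=(m+1,1,0),\qquad\nu(c_{-2})=(m+3,2,1)
\]
are independent, since their determinant is $m+1$. Moreover,
\[
\langle c_{-1},c_2\rangle=\frac23-\frac1{m+2}>0,\qquad\langle c_{-1},c_{-2}\rangle=\frac{11}6-\frac3{m+2}>0 ,
\]
so Lemma~\ref{l.span} applies. By \eqref{e.cross}, $\Omega(c_{-1},c_2)=2+1+0=3$, and therefore
\[
B(c_{-1},c_2)=3N-\det\bigl((5,-5),(m+2,2m+4)\bigr)=0 .
\]
Lemma~\ref{l.orth} and Proposition~\ref{p.crit} now give Theorem~\ref{t.families}(c). \qed

\end{document}
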